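\documentclass[aps,prb,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Why vitreous silica bilayers have a mirror plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bilayer of corner-sharing tetrahedra, with $N$ tetrahedra in each layer, gains about $N/2$ degrees of freedom \emph{if} a central mirror plane is imposed. Here we prove the converse. For every three-edge-connected periodic ring network and almost every choice of tetrahedral shapes, the mirror-symmetric strain-free states, when they exist, have exactly $N/2+1$ degrees of freedom. Any other family of strain-free states has at most $M/2$, where $M<N$ is the number of tetrahedral pairs that keep a local mirror. Macroscopic flexibility therefore requires mirror symmetry, and this holds for displacements of any size. We also show that weak additional forces, such as Coulomb forces, leave the symmetry of a typical state exact. Finally, we derive a local inequality on ring geometry that excludes symmetry breaking altogether, for any tetrahedral shapes and without periodicity. Odd rings help to satisfy it, and we verify it for stacking-disordered networks of perfectly regular tetrahedra. The inequality is sharp: the crystalline bilayer turns it into an equality and has strain-free states with no central mirror.
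\end{abstract}

\maketitle

\section{Introduction}

Direct images of vitreous silica bilayers~\cite{Lich,Huang} show the continuous random network of Zachariasen~\cite{Zach} ring by ring. They also show that the two disordered layers lie in register. Wilson, Kumar, Sherrington and Thorpe~\cite{WKST} explained this by counting constraints. A network of rigid corner-sharing tetrahedra is isostatic, but a bilayer of $2N$ tetrahedra with a central mirror plane has $N/2$ more degrees of freedom than constraints. They proposed that the network adopts the symmetry in order to use this extra conformational space, and noted that their count applies to tetrahedra of any shape. Later refinement of an experimental sample found the same mirror and invoked the same argument~\cite{Sadjadi}.

The argument has a gap. The isostatic count is only a \emph{lower} bound on the flexibility of a bilayer without symmetry, as the mirror states themselves demonstrate. It does not exclude asymmetric states that are equally flexible, or more so, and it does not say whether a symmetric state can flex into an asymmetric one.

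The rigorous work known to us addresses different questions. Theran \emph{et al.}~\cite{Theran} assumed the mirror and analyzed the projected network of triangles, taken to be generic. Symmetry-adapted counts predict finite motions that preserve a given symmetry~\cite{Schulze,RSW}, and uniqueness of realizations has recently been studied with symmetry imposed as a constraint~\cite{CKST}. Results on generic tetrahedral networks~\cite{JJV} do not apply, because a bilayer whose two layers have equal edge lengths is not generic.

In this paper we do not impose the mirror. We assume only that each upper tetrahedron is congruent to its partner below, with opposite handedness. We bound the flexibility of \emph{all} asymmetric states, and then give a condition under which there are none. The work is entirely analytic.

\section{Flexibility window}

The flexibility window is the range of densities over which a framework of rigid tetrahedra exists without strain~\cite{Sart,WKST}. We need to describe the whole set of such configurations.

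Let $G$ be the three-coordinated network of one layer, drawn in the plane, whose faces are the rings. A vertex $i$ represents a tetrahedral \emph{pair} with central oxygen $c_i$. An edge $e$ represents an upper oxygen $u_e$ and a lower oxygen $\ell_e$. A \emph{state} is a placement of the oxygens such that, for each pair,
\begin{equation}
\ell_e-c_i=Q_i\,(u_e-c_i)\quad\text{for the three edges at } i,
\label{eq:Q}
\end{equation}
where $Q_i$ is orthogonal with determinant $-1$. We exclude unphysical degeneracies: no tetrahedron is flat, $u_e\ne\ell_e$, bonded pairs have distinct central oxygens, and the central oxygens of the three neighbors of a pair are not collinear. Steric exclusion only restricts the states further.

The matrix $Q_i$ is a reflection along some axis $q_i$, combined with a rotation about that axis through an angle $\theta_i$. We call the pair \emph{twisted} if $\theta_i\neq0$. Since
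\begin{equation}
\det(1-Q_i)=8\sin^2(\theta_i/2),
\end{equation}
the three vectors $d_e=u_e-\ell_e$ of a twisted pair are linearly independent. Those of an untwisted pair are parallel.

Let $\Pi_e$ be the plane that perpendicularly bisects $u_e\ell_e$. It contains the central oxygens at both ends of $e$, and it is the local mirror of either pair if that pair is untwisted. A connected cluster of untwisted pairs therefore shares one mirror. We call a maximal such cluster a \emph{domain}. A state with no twisted pair is a \emph{mirror state}.

A periodic state has $N$ pairs per supercell. The cell lies in the $xy$ plane with its first vector along $x$, so it has three free parameters, and we identify states that differ by a translation. The \emph{shapes} are the $6N$ edge lengths of the upper tetrahedra. The states with given shapes are the strain-free configurations, and the dimension $F$ of a family of them is its number of finite degrees of freedom.

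\section{Construction method}

We first construct a polygon for each ring, and then two sets of bilayers on which to test the results.

\emph{Ring polygons.} Suppose a ring enters pair $i$ along $e$ and leaves along $f$. Put $a=(u_e-c_i)\times(u_f-c_i)$. Applying the cofactor matrix of $1-Q_i$ to $a$ gives $d_e\times d_f=4\sin(\theta_i/2)\,t$, with
\begin{equation}
t=\sin(\theta_i/2)\,(q_i\cdot a)\,q_i+(Ra)\times q_i ,
\label{eq:hinge}
\end{equation}
where $R$ is the rotation by $\theta_i/2$ about $q_i$. The \emph{hinge} is the line through $c_i$ along $t$. It lies in both $\Pi_e$ and $\Pi_f$, and it varies continuously through $\theta_i=0$, where it is the trace of a tetrahedral face on the mirror.

We call a state \emph{convex} if every $d_e$ has a positive $z$ component and the hinges of each ring $r$, taken counterclockwise, project onto the successive counterclockwise sides of a convex polygon $K_r$ in the $xy$ plane. Let $K_r$ have $n$ sides of lengths $L_k$, area $A$, and exterior angle $\gamma_k\in(0,\pi)$ between sides $k$ and $k+1$. Define the symmetric matrix $T$ and the quadratic form $B_r$ on $\mathbb R^n$ by
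\begin{align}
h\cdot Th&=\sum_k\Big[\frac{(h_k+h_{k+1})^2}{\sin\gamma_k}
-(h_k^2+h_{k+1}^2)\cot\frac{\gamma_k}{2}\Big],\nonumber\\
B_r(h)&=\frac{(L\cdot h)^2}{2A}-h\cdot Th .
\label{eq:B}
\end{align}
Positive numbers $P_k$, one for each pair in the ring, are \emph{weights} for the ring if
\begin{equation}
B_r(h)\le\sum_kP_kh_k^2\quad\text{for all } h .
\label{eq:weights}
\end{equation}

\emph{Stacked networks.} Use regular tetrahedra of unit edge, standing upright, so that each layer projects onto a network of equilateral triangles. Write points of the plane as complex numbers, and set
\[
\sin\epsilon=1/\sqrt{12},\qquad \epsilon\simeq16.78^\circ,\qquad \omega=e^{i\pi/3}.
\]
Form a chain whose steps repeat the sequence $e^{-i\epsilon},1,1,e^{-i\epsilon}$. Erect triangles 1 and 3 above the first and third steps, and triangles 2 and 4 below the second and fourth. The vector from tip 1 to tip 3 equals that from tip 2 to tip 4, namely
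\[
D=\bar\omega e^{-i\epsilon}+1+\omega,\qquad |D|^2=4-2\sqrt3\sin\epsilon=3 .
\]

A translated copy of the chain can therefore be attached above it in two ways. In a \emph{direct} joint the tips coincide, giving a row of six-rings. In a \emph{bridged} joint the copy is displaced by a further $iD/\sqrt3$. The four tips then form a $1\times\sqrt3$ rectangle, and we insert two triangles that stand on its short sides and meet at its center. This gives five-rings and eight-rings.

We allow any sequence of joints, periodic or not, in which no two direct joints are consecutive. Reflecting the layer gives a strain-free mirror state. The fully bridged network has the topology of a proposed carbon sheet~\cite{Su}.

\emph{Counter-rotated crystal.} In the crystalline bilayer, rotate the two sublattices of upper triangles by $\pm\alpha$ about the vertical, as in the twisted kagome lattice~\cite{Sun}. Rotate the lower triangles by $\mp\alpha$. Both lattices contract by $\cos\alpha$, so the apices still meet. These are strain-free states of regular tetrahedra with $\theta_i=\pm2\alpha$. Such rotations are familiar in sheet silicates, and we use them only as a test case.

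\section{Results}

In the first two theorems the bilayer is periodic, $N\ge8$, and the network of one supercell, drawn on the torus, cannot be disconnected by cutting fewer than three edges. The rings are otherwise arbitrary. ``Almost all shapes'' means all shapes outside a semialgebraic set of dimension less than $6N$.

\begin{theorem}\label{th:dim}
For almost all shapes the following hold.

(a) The mirror states, if there are any, form a smooth manifold with $F=N/2+1$.

(b) Prescribe any nonempty set of twisted pairs. Let the other $M$ pairs form $m$ domains, joined to the twisted pairs by $b$ edges. The states of this type have
\begin{equation}
F\le\frac{M-3b}{2}+3m\le\frac{M-b}{2}\le\frac N2-2 .
\label{eq:main}
\end{equation}
\end{theorem}

This is the converse of the result of Ref.~\cite{WKST}. A family with $\phi N/2$ degrees of freedom must have at least a fraction $\phi$ of its pairs in mirror domains. Fully twisted states are isolated, and the mirror states form the unique family of largest dimension. Nothing is assumed about the size of the twists or the flatness of the sheet.

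\begin{theorem}\label{th:lock}
Among the mirror states of all shapes, those outside a proper algebraic subset have the following properties.

(a) The shapes and the three cell parameters can be varied independently within the mirror states.

(b) Every zero mode that is odd under the mirror is a rigid motion.

For almost all shapes, both properties hold at almost every mirror state with those shapes.
\end{theorem}

Part (a) shows that the flexibility window is open in both area and shear. It also shows that Theorem~\ref{th:dim} is not vacuous: arbitrarily close to any mirror state there are mirror states whose shapes it covers.

Part (b) implies that weak additional forces cannot break the symmetry even slightly. Hold the edge lengths by springs, equal in the two layers, and add a small smooth potential that is unchanged by translation and by reflection with exchange of the layers. Then every nearby equilibrium is \emph{exactly} mirror symmetric. Reference~\cite{WKST} expected Coulomb terms to produce small deviations in principle, but found the central oxygens coplanar to numerical precision. Part (b) offers an explanation.

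The third result makes no assumption about shapes.

\begin{theorem}\label{th:ring}
Suppose that a periodic convex state has weights such that, at every pair, the three weights $P,P',P''$ from its three rings satisfy
\begin{equation}
s\equiv\frac{4(P+P'+P'')}{PP'P''}>1 .
\label{eq:crit}
\end{equation}
Then it is a mirror state.

The same holds for an infinite nonperiodic convex state, provided that $s-1$ and the weights are bounded away from zero, that the weights, ring sizes and slopes of the planes $\Pi_e$ are bounded, and that $O(\rho^2)$ pairs lie within $\rho$ edges of a given pair.
\end{theorem}

Weights can be written down explicitly. With $\bar L$ the mean side of $K_r$, put
\begin{equation}
w=\frac{3n\bar L^2}{16A},\qquad v=\frac{3}{2A}\sum_k(L_k-\bar L)^2 .
\end{equation}
We show below that, for $n\ge4$ and $w\le0.9$, one may take
\begin{equation}
P_k=\cot\frac{\gamma_{k-1}}2+\cot\frac{\gamma_k}2+v-\lambda_n ,
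\label{eq:explicit}
\end{equation}
whenever these numbers are positive. Here $\lambda_n=0$ for even $n$, and $\lambda_n=4\sin^2(\pi/2n)$ for odd $n$.

Lower weights increase $s$, so odd rings favor the mirror. For regular polygons, a pair in rings of sizes $(5,6,7)$ has $s=1.21$, and one in $(5,7,7)$ has $s=1.11$. The combination $(6,6,7)$ gives $0.92$. A deficit at one pair can sometimes be met from a surplus at its neighbors, as in the following application.

\emph{Every stacked network satisfies Eq.~(\ref{eq:crit}), with the weights in Table~\ref{tab}. Consequently there is an angle $\delta>0$, independent of the sample size and stacking sequence, such that every strain-free state with all tetrahedra within $\delta$ of their constructed orientations is a mirror state.}

These networks consist of identical regular tetrahedra, and there are uncountably many nonperiodic ones.

\begin{table*}
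\caption{Weights for the stacked networks. Each entry gives the ring size, the exterior angles at the two ends of the side, and the weight. The angles are $\alpha_0=60^\circ$, $\alpha_\pm=60^\circ\pm\epsilon$, $\beta_-=2\epsilon$ and $\beta_+=120^\circ-2\epsilon$. Asterisks mark transfers between neighboring pairs. A chain with a direct joint above and a bridged joint below is the inversion image of the case shown.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllllc}
Joints & Triangle & $P$ & $P'$ & $P''$ & $s$\\
\hline
both bridged & 1, 4 & $5(\alpha_+\alpha_+)$ 2.15 & $8(\alpha_0\alpha_-)$ 4.27 & $8(\alpha_0\alpha_-)$ 4.27 & 1.091\\
 & 2, 3 & $5(\alpha_0\alpha_+)$ 2.62 & $5(\alpha_0\beta_+)$ 2.42 & $8(\alpha_-\beta_-)$ 5.85 & 1.174\\
bridged above, direct below & 1 & $5(\alpha_+\alpha_+)$ 2.15 & $8(\alpha_0\alpha_-)$ 4.27 & $6(\alpha_0\alpha_-)$ 4.62$^*$ & 1.041\\
 & 2 & $5(\alpha_0\alpha_+)$ 2.62 & $6(\alpha_0\alpha_-)$ 4.27 & $6(\alpha_+\alpha_-)$ 3.80 & 1.006\\
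 & 3 & $5(\alpha_0\beta_+)$ 2.42 & $8(\alpha_-\beta_-)$ 6.42$^*$ & $6(\alpha_0\alpha_+)$ 3.00 & 1.016\\
 & 4 & $8(\alpha_0\alpha_-)$ 3.89$^*$ & $6(\alpha_+\alpha_-)$ 3.80 & $6(\alpha_0\alpha_+)$ 2.77$^*$ & 1.022\\
any & inserted & $5(\alpha_0\alpha_+)$ 2.62 & $5(\alpha_0\beta_+)$ 2.42 & $8(\alpha_-\beta_-)$ 5.85 & 1.174
\end{tabular}
\end{ruledtabular}
\end{table*}

The counter-rotated crystal shows that the hypotheses are needed. By Eq.~(\ref{eq:hinge}) its ring polygons are regular hexagons for every $\alpha$. Equation~(\ref{eq:explicit}) gives $P=2\sqrt3$, so $s=1$ exactly, although every pair is twisted. The threshold in Eq.~(\ref{eq:crit}) therefore cannot be lowered. The same family has $F\ge1$ and $M=0$, so ``almost all'' cannot be replaced by ``all'' in Theorem~\ref{th:dim}.

\section{Symmetry plane}

We now give the proofs. For Theorem~\ref{th:dim} we count all states without fixing the shapes, and impose the shapes only at the end. This avoids assuming that the constraints are independent.

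We use three standard facts about semialgebraic sets and maps~\cite{BCR}. The dimension of a set is at most that of its image plus the largest dimension of a fiber. For a map $Z\to\mathbb R^p$, the fibers have dimension at most $\dim Z-p$, except over a set of dimension less than $p$. The critical values of a smooth map to $\mathbb R^p$ also have dimension less than $p$.

1. \emph{With symmetry.} The mirror of a periodic mirror state contains the cell vectors, and we place it at $z=0$. The central oxygens have $2N$ coordinates, the upper oxygens $9N/2$, and the cell three. Removing two translations leaves an open subset of a linear space of dimension $6N+N/2+1$. Over every regular value of the map to the shapes, the fiber is empty or is a manifold of dimension $N/2+1$. This proves Theorem~\ref{th:dim}(a).

2. \emph{Without symmetry.} For a twisted pair, the Cayley transform $\frac12(1+Q_i)(1-Q_i)^{-1}$ is antisymmetric. It acts as the cross product with a vector $\kappa_i$, and Eq.~(\ref{eq:Q}) becomes
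\begin{equation}
\tfrac12(u_e+\ell_e)=c_i+\kappa_i\times d_e .
\label{eq:cayley}
\end{equation}
We describe the pair by the point $(c_i,\kappa_i)\in\mathbb R^6$.

If $e$ joins twisted pairs $i$ and $j$, then $c_j-c_i=(\kappa_i-\kappa_j)\times d_e$. Hence
\begin{equation}
(c_i-c_j)\cdot(\kappa_i-\kappa_j)=0 .
\label{eq:quad}
\end{equation}
Since $c_i\ne c_j$, we have $\kappa_i\ne\kappa_j$, and $d_e$ is confined to a line. If instead $j$ is untwisted, then $c_i$ lies on the mirror of $j$, and $d_e$ is confined to the normal of that mirror. In both cases the edge imposes one equation on $(c_i,\kappa_i)$. By Eq.~(\ref{eq:cayley}), it also leaves at most one parameter for $u_e$ and $\ell_e$ together.

Fix the cell, and let $E$ be the number of edges with a twisted end. We specify a state in four stages.

(i) The mirrors of the domains take at most $3m$ parameters.

(ii) Within the domains, the central oxygens take $2M$ parameters. The $(3M-b)/2$ internal edges take three each.

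(iii) The twisted pairs are chosen one at a time. We claim that a pair with $k$ edges to domains or to earlier twisted pairs takes at most $6-k$ parameters. The total for this stage is then at most $6(N-M)-E$.

To prove the claim, note that the equations from domains are linear and involve only $c_i$. They are independent, because their normals are the independent vectors $d_e$ of a twisted pair. If there are no other equations, the claim follows.

Otherwise, keep one equation of the form (\ref{eq:quad}), for a neighbor $j$, and subtract it from the others. The differences are linear, and the coefficients of $\kappa_i$ in them are the vectors $c_j-c_{j'}$. These are independent because the neighbors are not collinear. We thus have $k-1$ independent linear equations, which define an affine space of dimension $7-k\ge4$. The remaining equation has quadratic part $c_i\cdot\kappa_i$. This form has signature $(3,3)$, so it cannot vanish identically on a subspace of dimension four or more. The equation therefore removes one further dimension, as claimed.

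(iv) The oxygens on the $E$ edges take at most $E$ parameters.

Releasing the cell adds three parameters, and removing translations subtracts three. The states of the given type therefore form a set of dimension at most
\begin{multline}
3m+2M+\tfrac32(3M-b)+6(N-M)\\
=6N+\tfrac12(M-3b)+3m .
\end{multline}
Fixing the shapes lowers this by $6N$, for almost all shapes. There are only finitely many choices of the twisted set, so the first inequality in Eq.~(\ref{eq:main}) holds for all of them at once. Each domain has at least three boundary edges, so $b\ge3m$, which gives the second. For the third, either $M=b=0$, or $M\le N-1$ and $b\ge3$. This proves Theorem~\ref{th:dim}(b).

3. \emph{Independence of the symmetric constraints.} We use two theorems of Tay and Whiteley~\cite{Whiteley,Tay}.

First, give each vertex of a multigraph a variable $X_i\in\mathbb R^3$, and each edge $ij$ a linear form $f\cdot(X_i-X_j)$ with its own generic vector $f$. These forms are independent if and only if every set of $p\ge1$ vertices spans at most $3p-3$ edges.

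Second, for rigid bodies in the plane joined in twos by generic pins, the same criterion for independence holds with each pin counted as two edges. The bodies are infinitesimally rigid if this doubled graph contains three edge-disjoint spanning trees.

Theorem~\ref{th:lock}(a) follows if the upper layer has no self-stress when the cell is fixed and the $c_i$ slide on $z=0$. Write $u_e=(y_e,z_e)$, with $y_e\in\mathbb R^2$. A self-stress consists of forces $(f_e,\zeta_e)$ at the $u_e$ and vertical forces $\mu_i$ at the $c_i$, with every tetrahedron in equilibrium. The equilibrium matrix is polynomial in the coordinates and the cell vectors. It suffices to show that its columns are independent at one point, even a degenerate one.

Set the cell vectors to zero. The equations at pair $i$ are then
\begin{gather}
\sum_e\pm f_e=0,\qquad \sum_e\pm\, y_e\times f_e=0,\label{eq:in}\\
\sum_e\pm\big[\zeta_e(1,y_e)-z_e(0,f_e)\big]+\mu_i(1,c_i)=0,\label{eq:out}
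\end{gather}
with opposite signs at the two ends of an edge. Choose two edges with no common end. On these, rescale $f_e$ by $1/z_e$ and let $z_e\to\infty$. On all other edges set $z_e=0$. In this limit the two systems decouple.

Equation~(\ref{eq:in}) now describes planar bodies pinned along all edges except the chosen two. A proper subset of $p$ pairs has at least three outgoing edges, so it spans $e_p\le(3p-3)/2$ edges. The full network has $3N/2-2$ pins. The independence criterion holds in both cases.

Equation~(\ref{eq:out}) is a system of the first kind. Its multigraph is the network with the two chosen edges tripled, together with an extra vertex joined once to every pair. If a set of $p$ pairs contains $\tau$ chosen edges, the criterion requires
\[
e_p+2\tau\le\min(3p-3,\,2p).
\]
This is immediate for $\tau=0$. For $p=2,3,4$ the left side is at most $3,5,8$, respectively. For $5\le p<N$ it is at most $(3p+5)/2\le2p$. For $p=N$ it is $3N/2+4\le2N$. The columns are therefore independent in the limit, and hence for large finite $z_e$. This proves Theorem~\ref{th:lock}(a).

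4. \emph{Antisymmetric modes.} In a mode that is odd under the mirror, $c_i$ moves vertically. The upper tetrahedron then has the velocity field
\begin{equation}
V_i(y,z)=\big(\Omega_iJ(y-c_i)-z\nabla W_i,\;W_i(y)\big),
\end{equation}
where $J$ is a quarter turn and $W_i$ is an affine function. We also allow vertical velocities of the two cell vectors, so that the rigid motions supply three solutions. It suffices to find one point at which the matching conditions at the $u_e$ have only three independent solutions.

Take zero cell vectors, all $z_e=1$, and generic $y_e$ and $c_i$. The horizontal conditions describe planar bodies pinned along every edge. The doubled graph is six-edge-connected, so it has three edge-disjoint spanning trees~\cite{NW}. The bodies thus move as one, giving $\Omega_i=\Omega$ and $\nabla W_i=-\Omega Jc_i+\text{const}$.

Now sum the vertical conditions around a ring that passes through some pair of the cell only once. Such a ring exists because the cell holds more than one ring. The cell velocities cancel, leaving
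\[
\Omega\sum_{i\in r}(Jc_i)\cdot(y_f-y_e)=0 ,
\]
where $e$ and $f$ are the edges of the ring at $i$. The sum is nonzero for generic coordinates, so $\Omega=0$ and all the gradients $\nabla W_i$ agree. Summing along paths around the torus shows that the cell velocities vanish, and then all the $W_i$ agree. Exactly three solutions remain, which proves Theorem~\ref{th:lock}(b).

The mirror states excluded in this step and the previous one have dimension at most $6N+N/2$. For almost all shapes they therefore meet the manifold of Theorem~\ref{th:dim}(a) in dimension at most $N/2$. This completes the proof of Theorem~\ref{th:lock}.

To treat additional forces, split the displacements into an even part and an odd part $\xi$, omitting translations. By (b), the spring energy has a positive definite Hessian in $\xi$. For a weak added potential and a small even displacement, the implicit function theorem gives a unique small solution of the equilibrium equations for $\xi$. The total energy is even in $\xi$, so that solution is $\xi=0$.

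5. \emph{Rings that force the mirror.} In a convex state, write $\Pi_e$ as $z=b_e-g_e\cdot y$. The slopes $g_e$ map each pair to a triangle of signed area $\mathcal A_i$, and each ring to a closed polygon of signed area $\mathcal A_r$. Each side occurs once in a triangle and once in a polygon, in opposite directions. For a periodic state it follows that
\begin{equation}
\sum_i\mathcal A_i+\sum_r\mathcal A_r=0 .
\label{eq:area}
\end{equation}
We show that Eq.~(\ref{eq:crit}) makes this sum negative unless all the slopes agree. The use of mixed areas to prove rigidity goes back to Weyl~\cite{Weyl}.

Let side $k$ of $K_r$ lie on the line $\nu_k\cdot y=H_k$, with $\nu_k$ the outward unit normal. The consecutive planes $\Pi_e$ and $\Pi_f$ both contain the hinge above this line. Hence, for some real $x_k$,
\[
g_f-g_e=x_k\nu_k,\qquad b_f-b_e=x_kH_k .
\]
Summing the second relation around the ring gives $H\cdot x=0$.

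After a quarter turn, the slope polygon has its sides on lines $\nu_k\cdot y=h_k$, with signed lengths $x_k$. Elementary trigonometry gives $x=Th$ and $2\mathcal A_r=h\cdot Th$. In the same way $L=TH$ and $2A=H\cdot TH$. Therefore $L\cdot h=H\cdot x=0$. Regarding $B_r$ as a matrix, we obtain
\[
B_rh=-x,\qquad B_r(h)=-2\mathcal A_r .
\]

Minkowski's inequality states that the squared mixed area of two convex polygons is at least the product of their areas~\cite{Schneider}. Apply it to $K_r$ and to the polygon with support numbers $H+\sigma h'$, for any $h'$ and small $\sigma$. It gives $B_r(h')\ge0$.

Now expand $B_r(h-h')\ge0$ with $h'_k=-x_k/P_k$, and use Eq.~(\ref{eq:weights}). The result is
\begin{equation}
-\mathcal A_r\ge\sum_k\frac{x_k^2}{2P_k}.
\label{eq:ringineq}
\end{equation}

For the triangles we use Oppenheim's weighted form of Weitzenb\"ock's inequality. Let the triangle of pair $i$ have side lengths $x,x',x''$, with angle $\psi$ between the first two. Put $k=2/P$, and similarly $k'$ and $k''$, so that $s=kk'+k'k''+k''k$. The law of cosines gives
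\begin{align*}
kx^2+k'x'^2+k''x''^2
&\ge2xx'\big(\sqrt{k''^2+s}-k''\cos\psi\big)\\
&\ge2xx'\sqrt s\,\sin\psi=4\sqrt s\,|\mathcal A_i| .
\end{align*}
Thus $\mathcal A_i\le E_i/\sqrt{s_i}$, where $E_i$ is the sum of $x^2/2P$ over the three sides. Combining this with Eqs.~(\ref{eq:area}) and (\ref{eq:ringineq}) gives
\begin{equation}
\sum_i\big(1-s_i^{-1/2}\big)E_i\le0 .
\end{equation}
If every $s_i>1$, then every $x$ vanishes. All the $d_e$ are then parallel, and no pair is twisted.

For a nonperiodic state we use the logarithmic cutoff familiar from Liouville theorems in two dimensions. Let $\chi_i=1$ within $\rho$ edges of a fixed pair. Let $\chi_i=2-\ln\rho'/\ln\rho$ at distances $\rho'$ between $\rho$ and $\rho^2$, and $\chi_i=0$ beyond. Give each ring the value $\chi_r$ of one of its pairs. With sums running over all incidences of a pair and a ring, the growth assumption gives
\[
Y\equiv\sum(\chi_i-\chi_r)^2=O(1/\ln\rho).
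\]

Repeat the argument above with each area multiplied by $\chi^2$. Since the slopes are bounded, each side now contributes an error of at most a constant times $|\chi_i^2-\chi_r^2|\,|x|$. For $X=\sum\chi_i^2x^2$, the Cauchy--Schwarz inequality then gives $X\le C(\sqrt{XY}+Y)$, with $C$ independent of $\rho$. Hence $X=O(Y)$, and letting $\rho\to\infty$ shows that every $x$ vanishes. This proves Theorem~\ref{th:ring}.

6. \emph{Explicit weights.} Put $\eta_k=h_k+h_{k+1}$, and write
\[
L\cdot h=\tfrac12\bar L\sum_k\eta_k+\sum_k(L_k-\bar L)h_k .
\]
Using $(a+b)^2\le\frac32a^2+3b^2$ in Eq.~(\ref{eq:B}), we find
\begin{gather}
B_r(h)\le\sum_k\Big(\cot\frac{\gamma_{k-1}}2+\cot\frac{\gamma_k}2+v\Big)h_k^2-S,\nonumber\\
S=\sum_k\frac{\eta_k^2}{\sin\gamma_k}-\frac wn\Big(\sum_k\eta_k\Big)^2 .
\end{gather}
For any ring with $w\le1$,
\begin{equation}
S\ge\sum_k\Big(\frac1{\sin\gamma_k}-w\Big)\eta_k^2\ge0 .
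\label{eq:S}
\end{equation}
Alternatively, replacing each $1/\sin\gamma_k$ by 1 bounds $S$ below by a circulant form in $h$. Its eigenvalues are $4(1-w)$ and $4\cos^2(\pi j/n)$ for $0<j<n$. For odd $n\ge5$ and $w\le0.9$, the smallest is $\lambda_n$. This proves Eq.~(\ref{eq:explicit}).

7. \emph{The stacked networks.} Above a chain, successive rings contain triangles $(1,2,3)$ and $(3,4,1)$. Below it they contain $(2,3,4)$ and $(4,1,2)$. At a bridged joint the first of these is a five-ring and the second an eight-ring. Since $\arg D=30^\circ-2\epsilon$, the exterior angles are, in the notation of Table~\ref{tab},
\begin{align*}
n=5:&\quad \alpha_+,\alpha_+,\alpha_0,\beta_+,\alpha_0;\\
n=6:&\quad \alpha_+,\alpha_0,\alpha_-\ \text{(twice)};\\
n=8:&\quad \alpha_-,\alpha_0,\alpha_-,\beta_-\ \text{(twice)}.
\end{align*}
The values of $\cot(\gamma/2)$ for $\beta_-,\alpha_-,\alpha_0,\alpha_+,\beta_+$ are $3.3166$, $2.5243$, $1.7321$, $1.2622$ and $1.0641$.

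Each $K_r$ is the ring of oxygens with its sides moved outward by $1/\sqrt{12}$. Therefore
\begin{align*}
L_k&=1+\frac{\tan(\gamma_{k-1}/2)+\tan(\gamma_k/2)}{\sqrt{12}},\\
A&=A_{\rm O}+\frac{n}{\sqrt{12}}+\frac1{12}\sum_k\tan\frac{\gamma_k}2 ,
\end{align*}
where $A_{\rm O}$ is the area of the oxygen ring. For $n=5,6,8$ one finds
\begin{align*}
A_{\rm O}&=1.695,\ 2.524,\ 4.735, & A&=3.445,\ 4.551,\ 7.323,\\
w&=0.552,\ 0.444,\ 0.316, & v&<0.005 .
\end{align*}
Equation~(\ref{eq:explicit}), with $v$ replaced by $0.005$ and the results rounded up, gives the unstarred weights.

For the starred weights we keep one term of Eq.~(\ref{eq:S}) per chain and use $(h+h')^2\ge h^2/3-h'^2/2$. In the eight-ring, the corner between triangles 4 and 3 has a coefficient above $1.14$. We may thus lower the weight of triangle 4 by $0.38$ and raise that of triangle 3 by $0.57$. In the six-ring $(4,1,2)$, the corner between triangles 4 and 1 has a coefficient above $0.70$. We may lower the weight of triangle 4 by $0.233$ and raise that of triangle 1 by $0.35$. Transfers belonging to different chains use different corners, so they do not interfere.

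Every row of Table~\ref{tab} has $s>1$, and the rounding makes Eq.~(\ref{eq:weights}) strict. Only finitely many ring geometries occur, and the hinges depend continuously on the orientations of the tetrahedra. The same weights therefore serve within one tolerance $\delta$ for every stacking sequence, and Theorem~\ref{th:ring} applies.

\section{Conclusions}

The mirror plane was known to be sufficient for a macroscopic count of degrees of freedom in a silica bilayer. We have shown that mirror symmetry is also necessary for such flexibility, for every three-edge-connected ring network and almost all tetrahedral shapes. The count of Ref.~\cite{WKST} is then exact up to a constant, and every competing family of states is strictly smaller. Where Eq.~(\ref{eq:crit}) holds, no appeal to entropy is needed, because twisted states do not exist.

These results have limits. Theorems~\ref{th:dim} and \ref{th:lock} do not decide the case of exactly regular tetrahedra on an arbitrary network, and the crystal shows that this case can be exceptional. Theorem~\ref{th:dim} compares dimensions and is not a calculation of free energies. Theorem~\ref{th:ring} does cover regular tetrahedra, but its condition is only sufficient, and we have not tested it on experimental coordinates. That test involves one ring and its neighbors at a time, and could be carried out on the refined structures already available~\cite{Sadjadi}.

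\end{document}
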